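\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{mdframed}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\best}{best}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\LS}{\textsf{L}}

\title{Maximum Weight Independent Set in Outerstring Graphs\\ without a Representation}
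\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{outerstring graph} is the intersection graph of curves in a disk, each having an end-point on the boundary. Examples are grounded \LS-graphs, grounded segment graphs and intersection graphs of rays. Keil, Mitchell, Pradhan \& Vatshelle (Comput. Geom., 2017) showed how to find a maximum weight independent set of an outerstring graph in time polynomial in the size of a given representation. However, every representation may have exponential size. Moreover, finding one is NP-hard already for grounded \LS-graphs, as shown by Chakraborty, Gajjar \& Rusu.

We prove that the representation is not needed. A maximum weight independent set of an outerstring graph can be computed in deterministic polynomial time from the weighted graph alone, without knowing the curves or the order of their end-points. The main tool is a separation theorem for outerstring graphs, whose proof is geometric but whose construction only reads the graph.
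\end{abstract}

\section{Introduction}

The \textsc{Maximum Weight Independent Set} problem (\textsc{MWIS}) asks for a heaviest set of pairwise non-adjacent vertices in a vertex-weighted graph. In a geometric intersection graph, this means selecting disjoint objects, as one does when placing labels on a map~\cite{agarwal}. The classical algorithms, such as those for interval graphs and circle graphs~\cite{gavril}, apply dynamic programming to a geometric representation. They can be used on an abstract graph because a recognition algorithm supplies the representation. This is one of the main reasons to study the recognition of geometric graph classes.

For larger classes, the recognition step fails. \emph{Grounded \LS-graphs} are the intersection graphs of \LS-shapes hanging from a common horizontal line; they include interval graphs and circle graphs. Chakraborty, Gajjar \& Rusu~\cite{cgr} proved that their recognition is NP-complete. For intersection graphs of grounded segments and of rays, recognition is even $\exists\mathbb R$-complete~\cite{cardinal}. All of these are \emph{outerstring graphs}, that is, intersection graphs of curves in a disk such that each curve has an end-point, called its \emph{anchor}, on the boundary. This class goes back to Sinden~\cite{sinden}, and it is NP-hard to recognize as well~\cite{middendorf,antic}.

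The complexity of \textsc{MWIS} on outerstring graphs has remained open. Keil, Mitchell, Pradhan \& Vatshelle~\cite{keil} solve the problem in time $O(N^3)$ when a polygonal representation with $N$ segments is given; see Bose et al.~\cite{bose} for special shapes. But Biedl, Biniaz \& Derka~\cite{biedl} showed that $N$ may have to be exponential in the number of vertices. An, Oh \& Xue~\cite{an} obtained polynomial time for outerstring graphs that exclude a fixed biclique. If the order of the anchors is given, the work of Bieli\'nski, Piecyk \& Rz\k{a}\.zewski on ordered graphs~\cite{bpr} yields quasi-polynomial time (see~\cite{bdprz} for the connection). For abstract graphs, a quasi-polynomial approximation scheme follows from a result of Bonnet \& Chang~\cite{bcqptas}. To our knowledge, no exact polynomial-time algorithm without a representation was known even for grounded \LS-graphs. We settle the problem for the whole class.

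\begin{mdframed}
\begin{theorem}\label{thm:main}
\textsc{MWIS} can be solved in polynomial time on outerstring graphs, when the input consists of the weighted graph only.
\end{theorem}
\end{mdframed}

It is essential that the curves stay on one side of the ground. After a homeomorphism of the plane, any finite set of curves is stabbed by a line, and \textsc{MWIS} is NP-hard already for intersection graphs of segments~\cite{kn}. Theorem~\ref{thm:main} also has two limitations. The exponent of our running time is a huge constant. Further, being outerstring is a promise: on other graphs the algorithm still returns an independent set in polynomial time, but this set need not be optimal.

The algorithm splits the graph along separators that avoid the unknown solution. The next result provides polynomially many candidates for their complements. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them.

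\begin{mdframed}
\begin{theorem}\label{thm:sep}
Given an outerstring graph $G$, one can compute in polynomial time a family $\cU$ of vertex sets with the following property. Let $I$ be an independent set, and let $C_1,\dots,C_{14}$ be pairwise anticomplete connected sets such that, for each $i$, no vertex of $I\setminus C_i$ has a neighbour in $C_i$. Then there are $U\in\cU$ and $i\ne j$ such that $I\cup C_i\cup C_j\subseteq U$, and $C_i$ and $C_j$ lie in different components of $G[U]$.
\end{theorem}
\end{mdframed}

Several ingredients have known ancestors. Dynamic programming over separators that avoid the solution follows Bouchitt\'e \& Todinca~\cite{bt} and Lokshtanov, Vatshelle \& Villanger~\cite{lvv}. Proposition~\ref{prop:greedy} adapts the argument of Farber~\cite{farber} and Alekseev~\cite{alekseev} for graphs without large induced matchings. Cutting the disk along two curves of the solution and a free arc between them, as in Proposition~\ref{prop:gap}, is the idea behind~\cite{keil} and the Voronoi separators of Marx \& Pilipczuk~\cite{mp}. The difference is that our algorithm never sees the cut.

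\medskip\noindent\textbf{Organisation:} Section~\ref{sec:main} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:sep}, which is proved independently in Section~\ref{sec:sep}. Section~\ref{sec:conclusion} lists open questions.

\medskip\noindent\textbf{Notations:} We write $V=V(G)$ and $n=|V|$. For $X\subseteq V$, the set $N(X)$ consists of the vertices outside $X$ with a neighbour in $X$, and $N[X]=X\cup N(X)$. We identify a vertex $v$ with $\{v\}$ when convenient. A set $X$ is \emph{connected} if $G[X]$ is non-empty and connected. The \emph{components of $X$} are the vertex sets of the components of $G[X]$. Two sets \emph{touch} if they are not anticomplete.

\medskip\noindent\textbf{Convention:} For the analysis only, we fix a representation of $G$. As usual, we may assume that the disk is a convex polygon $\Delta$, that the curves are polygonal and meet $\partial\Delta$ only at their anchors, and that the anchors are distinct. The curves need not be simple. The curve of $v$ is $\gamma(v)$, and $\gamma(X)=\bigcup_{v\in X}\gamma(v)$. Reading the anchors along $\partial\Delta$ from an arbitrary point orders $V$ linearly. \emph{Intervals} refer to this order, and $\spn(X)$ is the smallest interval containing $X$. Induced subgraphs inherit the representation and the order.

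\medskip
The first statement below follows from the Jordan curve theorem.

\begin{observation}\label{obs:cross}
If $p,p',q,q'$ occur in this cyclic order on $\partial\Delta$, then every path in $\Delta$ from $p$ to $q$ meets every path in $\Delta$ from $p'$ to $q'$. Consequently, for anticomplete connected sets $C$ and $C'$, the boundary $\partial\Delta$ splits into two arcs, one containing the anchors of $C$ and the other those of $C'$. In particular:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item if $C'$ meets $\spn(C)$, then $C'\subseteq\spn(C)$ and $C\cap\spn(C')=\emptyset$;
\item there are no three pairwise disjoint intervals each of which meets both $C$ and $C'$.
\end{enumerate}
\end{observation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We consider the following problem.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textsc{Outerstring MWIS}\\
\textbf{\textsf{Input}}: The adjacency matrix of an outerstring graph $G$, and rational vertex weights.\\
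\textbf{\textsf{Output}}: An independent set of $G$ of maximum weight.
\end{minipage}}
\end{center}

We delete the vertices of non-positive weight, scale the weights to integers, and replace the weight $x$ of the $i$-th input vertex by $2^nx+2^{i-1}$. Now distinct vertex sets have distinct weights. Let $I$ be the heaviest independent set. It is optimal for the original weights, and every vertex outside $I$ has a neighbour in $I$. A set $X$ is \emph{closed} if $N(X)\cap I=\emptyset$.

\begin{observation}\label{obs:closed}
Supersets of $I$ are closed. Unions, intersections and components of closed sets are closed. If $X$ is closed, then $I\cap X$ is the heaviest independent subset of $X$.
\end{observation}

The last statement holds because $J\cup(I\setminus X)$ is independent for every independent $J\subseteq X$.

\subsection{The algorithm}

The algorithm repeatedly combines solutions found earlier. Let $\cX$ be a list of vertex sets and $\cJ$ a list of independent sets. A set $X\in\cX$ is \emph{solved} if it is closed and some member of $\cJ$ contains $I\cap\spn(X)$. A vertex set is \emph{small} if it is contained in a solved set. These notions depend on $I$ and on the representation, so an algorithm cannot test them. Nevertheless, the following holds.

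\begin{proposition}\label{prop:assemble}
There is a polynomial-time procedure \textsc{Assemble}$(G,\cX,\cJ)$ that always returns an independent set, and that returns $I$ if $G$ is outerstring and the following condition holds:
\begin{itemize}
\item[$(P)$] among any $14$ pairwise anticomplete closed connected sets, at least one is small.
\end{itemize}
\end{proposition}

The algorithm for \textsc{Outerstring MWIS} is as follows.

\begin{enumerate}
\item Compute the family $\cU$ of Theorem~\ref{thm:sep} and add $V$ to it. Let $\cW=\{U\cap U'\mid U,U'\in\cU\}$, and let $\cD$ be the family of all components of members of $\cW$.
\item For each $D\in\cD$, store an independent set $J(D)\subseteq D$, initially empty. For $W\in\cW$, let $J(W)$ denote the union of the sets $J(D)$ over the components $D$ of $W$.
\item Perform $n$ rounds. In each round and for each $D\in\cD$, call
\[
\textsc{Assemble}\bigl(G[D],\ \{D'\cap D\mid D'\in\cD\},\ \{J(W)\cap D\mid W\in\cW\}\bigr),
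\]
and replace $J(D)$ by the result if the result is heavier.
\item Return $J(V)$.
\end{enumerate}

The analysis has four steps.
\begin{enumerate}[label=$(\roman*)$,itemsep=0pt]
\item We prove two general tools, Propositions~\ref{prop:hubs} and~\ref{prop:greedy}.
\item Assuming $(P)$, we compute a list of independent sets, boundedly many of which cover $I$ (Proposition~\ref{prop:cover}).
\item We extract $I$ from such a cover, which proves Proposition~\ref{prop:assemble}.
\item We use Theorem~\ref{thm:sep} to show that $(P)$ holds in all the calls that matter.
\end{enumerate}

\subsection{The proofs}

\subsubsection{Two tools}

Consider a family of pairwise anticomplete connected sets, called \emph{hubs}, and an arbitrary family of connected sets, called \emph{objects}. The \emph{star} of an object is its union with all the hubs that it touches.

\begin{proposition}\label{prop:hubs}
Let $G$ be outerstring and $k\ge1$. Suppose that no $k+1$ objects have pairwise anticomplete stars. Then one can choose at most $5k-2$ hubs and at most $5k-2$ vertices of objects so that every object touches a chosen hub or a chosen vertex.
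\end{proposition}

\begin{proof}
We use induction on $k$. Keep only the curves of vertices that belong to hubs or objects. Triangulate $\Delta$ so that each curve is a union of edges, and each node lies on a curve or on $\partial\Delta$.

To each node $q$ we assign a \emph{route} $R_q$ from $q$ to a node $f(q)\in\partial\Delta$. If $q\in\partial\Delta$, then $R_q=\{q\}$. If $q$ is an interior node on a curve of a hub, we follow that curve to its anchor. Otherwise, we follow some curve through $q$ towards its anchor; if we meet a curve of a hub on the way, we switch to it at the first such point and follow it to its anchor. Thus $R_q$ meets the curves of at most one hub, and uses at most one further curve, which belongs to a vertex of an object. We say that $q$ \emph{catches} an object if the object touches this hub or this vertex.

If $q$ does not catch an object, then the curves of its whole star avoid $R_q$. Indeed, the curves of the object avoid the curves used by $R_q$, and the hubs of the star differ from the only hub met by $R_q$.

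Let $qq'$ be an edge of the triangulation, and call an object \emph{free} if neither $q$ nor $q'$ catches it. A curve that meets the edge $qq'$ contains $q$ or $q'$. Hence the curves of the star of a free object avoid the path $R_q\cup qq'\cup R_{q'}$ from $f(q)$ to $f(q')$. By Observation~\ref{obs:cross}, the anchors of such a star lie in a single open arc of $\partial\Delta\setminus\{f(q),f(q')\}$, and stars in different arcs are anticomplete.

\medskip\noindent\textbf{Case 1.} For some edge $qq'$, there are two arcs and both contain stars of free objects. Let $k_1,k_2\ge1$ be the maximum numbers of pairwise anticomplete such stars in the two arcs. Then $k_1+k_2\le k$. Apply induction to the two families of free objects, and add the hubs and vertices of $q$ and $q'$. This gives at most $2+(5k_1-2)+(5k_2-2)\le5k-2$ hubs, and at most as many vertices.

\medskip\noindent\textbf{Case 2.} Otherwise, for each edge $qq'$ there is a closed arc $\alpha_{qq'}\subseteq\partial\Delta$ from $f(q)$ to $f(q')$, possibly a point, that contains no anchor of the star of a free object. For an edge on $\partial\Delta$, we take the edge itself. Sending each edge to its arc defines a continuous map from the union of the edges to $\partial\Delta$, which is the identity on $\partial\Delta$. If the three arcs of a triangle do not cover $\partial\Delta$, the map extends continuously over that triangle. There is no retraction of $\Delta$ onto $\partial\Delta$, so the three arcs of some triangle cover $\partial\Delta$. Every star has an anchor on one of these arcs. Therefore every object is caught by a corner of this triangle, and three hubs and three vertices suffice.
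\end{proof}

A \emph{greedy scan} of a sequence of vertex sets goes through the sequence, and selects a set whenever it is anticomplete to all the sets selected before.

\begin{proposition}\label{prop:greedy}
Fix $c\ge0$. Given a sequence $Q_1,\dots,Q_m$ of non-empty vertex sets in a graph, one can list in polynomial time at most $(m+1)^c$ families of pairwise anticomplete members with the following property. If some members are marked, and no $c+1$ marked members are pairwise anticomplete, then the list contains the family $\cG$ selected by the greedy scan of the unmarked members.
\end{proposition}

\begin{proof}
Put the result of the greedy scan of the whole sequence in the list. If $c>0$, do also the following for each $t$. Apply the construction, with $c-1$, to the subsequence of members that precede $Q_t$ and are anticomplete to $Q_t$. Extend each resulting family by continuing the greedy scan through $Q_{t+1},\dots,Q_m$, and list it. This gives at most $1+m(m+1)^{c-1}\le(m+1)^c$ families.

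If every marked member touches an earlier member of $\cG$, then $\cG$ is the first family listed. Otherwise, let $Q_t$ be the last marked member that is anticomplete to all earlier members of $\cG$. These earlier members belong to the subsequence considered for $t$, and they are exactly what the greedy scan of its unmarked members selects. That subsequence has no $c$ pairwise anticomplete marked members. By induction, the recursive call finds the part of $\cG$ before $Q_t$. By the choice of $t$, the remaining scan rejects all marked members, and so it ends with $\cG$.
\end{proof}

\subsubsection{Covering the solution}

We now start the proof of Proposition~\ref{prop:assemble}. Assume that $G$ is outerstring and that $(P)$ holds. We add all singletons to $\cX$ and to $\cJ$. This preserves $(P)$ and makes every vertex of $I$ a solved set.

For $Q\subseteq V$, let $\best(Q)$ be the heaviest of the sets $J\cap Q$ with $J\in\cJ$. This set is computable, and Observation~\ref{obs:closed} gives
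\begin{equation}\label{eq:best}
\best(Q)=I\cap Q\qquad\text{whenever $Q$ is closed and small.}
\end{equation}

The \emph{trace} of a set $X$ is $\tr(X)=I\cap N[X]$, and its \emph{closure} is $\cl(X)=X\cup\tr(X)$. Every vertex has a non-empty trace. The set $\cl(X)$ is the smallest closed set containing $X$, and it is connected if $X$ is. Put
\[
\rho=126,\qquad \tau=4\rho+2,\qquad K=2\rho+\rho\tau+14 .
\]
If the hubs are the single vertices of $I$, then the star of an object is its closure. So $(P)$ and Proposition~\ref{prop:hubs} with $k=13$ give the following.

\begin{observation}\label{obs:guard}
For every family of connected sets whose closures are not small, there is a set $A$ of at most $\rho$ vertices, each in $I$ or in a member of the family, such that $N[A]$ meets every member.
\end{observation}

We call such a set $A$ a \emph{guard set} of the family.

The procedure computes a list $\cJ^+\supseteq\cJ$ of independent sets. It tries all sets $A_1,A_2$ of at most $\rho$ vertices each, and all sets $Z$ that are unions of at most $K$ sets of the form $(V\setminus N[A])\cup\{c\}$ with $|A|\le K+\rho+1$ and $c\in V$. For each choice, it does the following.
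\begin{enumerate}[label=(\alph*)]
\item Let $F=\bigl((V\setminus N[A_2])\cup Z\bigr)\setminus N[A_1]$.
\item Let $\cQ$ consist of the distinct sets $Q$ that are components of $X\cap F$ for some $X\in\cX$ and satisfy $N(Q)\cap Z\cap F=\emptyset$. Sort $\cQ$ by non-increasing size.
\item Apply Proposition~\ref{prop:greedy} to $\cQ$, with parameter $\binom K3$. For each listed family $\cG$, add the independent set $\bigcup_{Q\in\cG}\best(Q)$ to $\cJ^+$.
\end{enumerate}
This takes polynomial time.

\begin{proposition}\label{prop:cover}
The set $I$ is covered by fewer than $8K$ members of $\cJ^+$.
\end{proposition}

\begin{proof}
Going through $I$ in the order of the anchors, repeatedly cut off the longest initial part that is contained in a member of $\cJ^+$. We call these parts \emph{atoms}. They are non-empty, and no member of $\cJ^+$ contains an atom together with the first vertex of the next atom. Since $\cJ\subseteq\cJ^+$, the definition of a solved set gives:
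\begin{equation}\label{eq:atoms}
\text{for every small set $X$, the set $I\cap X$ lies within two consecutive atoms.}
\end{equation}

Suppose, for a contradiction, that there are at least $8K$ atoms. Partition $I$ into $K$ \emph{sectors} $I_1,\dots,I_K$, each made of at least eight consecutive atoms. A vertex $v$ is \emph{short} if $\cl(v)$ is small. A vertex that is not short is \emph{wide} if its trace meets more than $\tau$ sectors, and \emph{medium} otherwise. All vertices of a solved set are short; in particular, so are the vertices of $I$. We will choose $A_1$, $A_2$ and $Z$, and examine what the procedure does for this choice.

\medskip\noindent\textbf{Step 1: the sets $A_1$ and $A_2$.} Let $A_1$ be a guard set of the edges $\{u,v\}$ such that $u$ and $v$ are short but $\cl(\{u,v\})$ is not small. Let $A_2$ be a guard set of the medium vertices. The vertices of $A_1$ are short, so by~\eqref{eq:atoms} the set $\tr(A_1)$ meets at most $2\rho$ sectors. The set $\tr(A_2)$ meets at most $\rho\tau$ sectors.

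\medskip\noindent\textbf{Step 2: the set $Z$.} Let $y$ be a wide vertex. Form $S_y$ by taking one vertex of $\tr(y)$ from each sector that $\tr(y)$ meets. Let $A_y$ be a guard set of the non-short vertices outside $N[S_y\cup\{y\}]$. Then
\[
Z_y=V\setminus N[\{y\}\cup S_y\cup A_y]
\]
contains only short vertices. Call a sector $I_i$ \emph{clear for $y$} if it meets $\tr(y)$ and $I_i\setminus\tr(y)\subseteq Z_y$.

We claim that all but at most $2\rho$ of the sectors meeting $\tr(y)$ are clear for $y$. A vertex of $I\setminus\tr(y)$ that is not in $Z_y$ belongs to $\tr(z)\setminus\tr(y)$ for some $z\in A_y$. If $z\in I$, this set has at most one vertex. If $z\notin I$, then the connected set $\{z\}\cup(\tr(z)\setminus\tr(y))$ is anticomplete to the connected set $\{y\}\cup S_y$. By Observation~\ref{obs:cross}, its anchors lie between two cyclically consecutive anchors of $S_y$. Among the sectors meeting $\tr(y)$, it can therefore meet only the sectors of these two vertices of $S_y$. This proves the claim.

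For each sector $I_i$ that is clear for some wide vertex, choose such a vertex $y_i$ with $\tr(y_i)\cap I_i$ inclusion-minimal, and choose $c_i\in\tr(y_i)\cap I_i$. Let $Z$ be the union of the sets $Z_{y_i}\cup\{c_i\}$. It has the form tried by the procedure, and all its vertices are short.

If $I_i$ is clear for a wide vertex $y$, then $y$ has a neighbour in $Z\cap I_i$. Indeed, either $y$ has a neighbour in $I_i\setminus\tr(y_i)\subseteq Z_{y_i}$, or minimality gives $\tr(y)\cap I_i=\tr(y_i)\cap I_i$, and then $y$ is adjacent to $c_i$. At least $\tau+1-2\rho=2\rho+3$ sectors are clear for $y$, and at most $2\rho$ of them meet $\tr(A_1)$. As $Z\cap F=Z\setminus N[A_1]$, we obtain:
\begin{equation}\label{eq:three}
\text{every wide vertex has neighbours in $Z\cap F\cap I_i$ for at least three values of $i$.}
\end{equation}

\medskip\noindent\textbf{Step 3: a member of $\cJ^+$.} The set $F$ has no medium vertex. Let $M$ be the set of its short vertices, so that $Z\cap F\subseteq M$. Mark the members of $\cQ$ that contain a wide vertex. The unmarked members are subsets of $M$.

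By~\eqref{eq:three} and the condition $N(Q)\cap Z\cap F=\emptyset$, each marked member $Q$ meets three sectors. By Observation~\ref{obs:cross}(b), two anticomplete members cannot meet the same three sectors. Hence at most $\binom K3$ marked members are pairwise anticomplete. By Proposition~\ref{prop:greedy}, the family $\cG$ selected by the greedy scan of the unmarked members is listed. So $J^*=\bigcup_{Q\in\cG}\best(Q)$ belongs to $\cJ^+$. We claim:
\begin{equation}\label{eq:found}
\text{if $Q$ is a small component of $M\cup I$ that avoids $\tr(A_1\cup A_2)$, then $I\cap Q\subseteq J^*$.}
\end{equation}
The vertices of $I\cap Q$ are short and lie in $F$, so $Q$ is a component of $M$. Let $X$ be a solved set containing $Q$. Then $Q\subseteq X\cap F\subseteq M$, so $Q$ is a component of $X\cap F$. Also $N(Q)$ avoids $Z\cap F\subseteq M$. Thus $Q$ is an unmarked member of $\cQ$. Any other unmarked member that touches $Q$ is a proper subset of $Q$, and comes later. Hence $Q\in\cG$. Being a component of a superset of $I$, the set $Q$ is closed, and~\eqref{eq:best} proves~\eqref{eq:found}.

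\medskip\noindent\textbf{Step 4: the contradiction.} We first note that
\begin{equation}\label{eq:edges}
\text{$\cl(\{u,u'\})$ is small whenever $u,u'\in M\cup I$ are equal or adjacent.}
\end{equation}
For an edge inside $M$ this holds because $M$ avoids $N[A_1]$. In all other cases, the set in question is the closure of a single short vertex.

By Step~1 and the choice of $K$, there are $14$ sectors that avoid $\tr(A_1\cup A_2)$. Consider one of them, and number its atoms $1,2,\dots$ in order. Some vertex $v$ of atom $4$ or $5$ is not in $J^*$. Let $Q$ be the component of $M\cup I$ containing $v$. If $Q$ were small, then by~\eqref{eq:atoms} the set $I\cap Q$ would lie in this sector, and~\eqref{eq:found} would give $v\in J^*$. So $Q$ is not small.

Let $C_0$ be a maximal small closed connected subset of $Q$ containing $v$; the set $\{v\}$ is a candidate. Since $C_0\ne Q$, some $u\in Q\setminus C_0$ has a neighbour $u'\in C_0$. The set $C=C_0\cup\cl(u)\subseteq Q$ is closed and connected, and by maximality it is not small. By~\eqref{eq:atoms}, the set $I\cap C_0$ lies in atoms $3$ to $6$, and it contains the non-empty set $\tr(u')$. By~\eqref{eq:edges} and~\eqref{eq:atoms}, the set $\tr(u)$ lies in atoms $2$ to $7$. So $I\cap C$ lies in atoms $2$ to $7$.

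Let $C$ and $C'$ be obtained in this way from different sectors. If $u\in C$ and $u'\in C'$ were equal or adjacent, the small set $\cl(\{u,u'\})$ would meet both $I\cap C$ and $I\cap C'$, contrary to~\eqref{eq:atoms}. Thus we have $14$ pairwise anticomplete closed connected sets, none of which is small. This contradicts $(P)$.
\end{proof}

\subsubsection{Extracting the solution}

\begin{proof}[Proof of Proposition~\ref{prop:assemble}]
After computing $\cJ^+$, the procedure tries every union $W$ of at most $8K$ members of $\cJ^+$, and every choice of $X_1,\dots,X_r\in\cX$ with $0\le r\le8K\rho$. With $X=X_1\cup\dots\cup X_r$, it forms the set
\begin{equation}\label{eq:candidate}
\bigcup_{j=1}^r\best(X_j)\ \cup\bigcup_{Q\text{ a component of }W\setminus N[X]}\best(Q).
\end{equation}
It returns the heaviest independent set among these candidates. This takes polynomial time, and it remains to show that $I$ is a candidate.

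By Proposition~\ref{prop:cover}, we can take $W=J_1\cup\dots\cup J_c\supseteq I$ with $J_i\in\cJ^+$ and $c<8K$. Let $M$ be a maximal set such that $I\subseteq M\subseteq W$ and all components of $M$ are small. Take these components as hubs. For $x\in W\setminus M$, the star of the object $\{x\}$ is a component of $M\cup\{x\}$. It is therefore closed and connected, and by maximality it is not small.

For each $i$, apply Proposition~\ref{prop:hubs} with $k=13$ to the objects $\{x\}$ with $x\in J_i\setminus M$. As $J_i$ is independent, each such $x$ touches one of at most $63$ chosen hubs, or is itself one of at most $63$ chosen vertices. Each chosen vertex has a neighbour in $I$, so it also touches some hub. Altogether, there are at most $c\rho$ hubs such that every vertex of $W\setminus M$ touches one of them.

Let $X_1,\dots,X_r$ be solved sets containing these hubs. Then $W\setminus N[X]\subseteq M$, so the components of $W\setminus N[X]$ are small. Since $X$ is closed, $W\setminus N[X]$ contains $I\setminus X$. It is anticomplete to $I\cap X$, and hence it is closed. By~\eqref{eq:best}, the set~\eqref{eq:candidate} equals $I$.
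\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

The families $\cW$ and $\cD$ have polynomial size and do not change between rounds, so the algorithm runs in polynomial time.

Let $U,U'\in\cU$ both contain $I$. A \emph{window} of $(U,U')$ is an interval $T=\spn(E)\cap\spn(E')$, where $E$ is a component of $U$ and $E'$ is a component of $U'$. By Observation~\ref{obs:cross}(a), a component of $U$ that meets $\spn(E)$ lies inside $\spn(E)$, and similarly for $U'$. Hence every component of $U\cap U'$ that meets $T$ lies inside $T$. We prove the following by induction on $t$.

\begin{itemize}
\item[$(P_t)$] Let $U,U'\in\cU$ contain $I$, and let $T$ be a window of $(U,U')$ with $|T|\le t$. From the end of round $t$ on, $J(D)=I\cap D$ for every component $D$ of $U\cap U'$ that meets $T$.
\end{itemize}

For $t=0$ there is nothing to prove. Let $t\ge1$, and let $T=\spn(E)\cap\spn(E')$ and $D$ be as in $(P_t)$. The set $D$ is closed. So $I\cap D$ is the heaviest independent set of $G[D]$, and a subset of $D$ is closed in $G[D]$ if and only if it is closed in $G$. By Proposition~\ref{prop:assemble}, it suffices to verify $(P)$ for the call on $D$ in round $t$.

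Consider $14$ pairwise anticomplete closed connected subsets of $D$. By Theorem~\ref{thm:sep}, two of them, $C$ and $C'$, lie in different components of some $U''\in\cU$ that contains $I$. By Observation~\ref{obs:cross}(a), we may name them so that the component $E''$ containing $C$ satisfies $C'\cap\spn(E'')=\emptyset$. The interval
\[
T'=\spn(E)\cap\spn(E')\cap\spn(E'')
\]
contains $C$ and avoids $C'\subseteq T$. So $|T'|<t$. The intersection of three intervals equals the intersection of two of them. Hence $T'$ is a window of two of the sets $U,U',U''$. Let $W\in\cW$ be the intersection of these two sets.

The set $C$ lies in a component $D'$ of $W$. This component is closed and lies inside $T'$. By $(P_{t-1})$, the set $J(W)$ contains $I\cap T'$. Therefore $D'\cap D$ is solved in the call on $D$, and $C$ is small. This proves $(P)$, and thus $(P_t)$.

Finally, the span of each component of $G$ is a window of $(V,V)$. By $(P_n)$, the algorithm returns $J(V)=I$. \qed

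\medskip
Theorem~\ref{thm:main} carries over to several related problems.

\begin{corollary}\label{cor:more}
Given only an outerstring graph, one can compute in polynomial time a minimum weight vertex cover, a maximum weight induced matching, and the fractional chromatic number. Given in addition a list of weighted connected sets, one can find a heaviest pairwise anticomplete subfamily in polynomial time.
\end{corollary}

\begin{proof}
For the last statement we use the construction of Cameron \& Hell~\cite{ch}: form the graph on the listed sets in which two sets are adjacent if they touch. It is outerstring, since for a connected set $C$ the set $\gamma(C)$ can be traced by one curve starting at an anchor. So Theorem~\ref{thm:main} applies. Induced matchings are the case where the list consists of the edges. Vertex covers are the complements of independent sets. The fractional chromatic number reduces to \textsc{MWIS} on the same graph by the ellipsoid method~\cite{gls}.
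\end{proof}

\section{Proof of Theorem~\ref{thm:sep}}\label{sec:sep}

The proof has two stages. The first finds anticomplete supersets of two of the fourteen sets, and ignores $I$. The second extends these supersets to a separation that keeps all of $I$.

\subsection{The construction}\label{subsec:construction}

\noindent\textbf{First stage.} We build a family $\cZ$ of vertex sets. It contains the components of $V\setminus N[\{u,v\}]$ for every edge $uv$. It also contains every possible outcome of the following process.

\begin{enumerate}
\item Choose vertices $t_1,\dots,t_{14}$. Call an edge $uv$ \emph{$i$-safe} if the thirteen vertices $t_j$ with $j\ne i$ lie in a single component of $V\setminus N[\{u,v\}]$. Let $Y_i$ be the set of vertices reachable from $t_i$ along $i$-safe edges. Put $V_j=Y_{2j+2}$ for $j=0,\dots,6$. The indices of the sets $V_j$ are taken modulo $7$.
\item Do the following at most $84$ times. Choose indices $i\ne m$, a set $A$ of at most three vertices, and a vertex $c$. Delete from $V_i$ all vertices with a neighbour in $(V_m\setminus N[A])\cup\{c\}$.
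\item Choose an index $m$ and a set $A$ of at most three vertices. The outcome is $V_m\setminus N[A]$.
\end{enumerate}

The process chooses a bounded number of vertices, so $\cZ$ is computable in polynomial time.

\medskip\noindent\textbf{Second stage.} We try every $Z\in\cZ$, every component $P$ of $Z$, every component $P'$ of $V\setminus N[Z]$, and all $s\in P$ and $s'\in P'$. Let $R=V\setminus(P\cup P')$. Initially, let $\cF$ be the family of independent subsets of $R$ of size at most two, including the empty set. For $S\in\cF$, define
\[
U(\cF,S)=\bigl((P\cup P')\setminus N(S)\bigr)\cup\{z\in R\mid\text{all subsets of $S\cup\{z\}$ of size at most two are in $\cF$}\}.
\]
As long as possible, pick $S\in\cF$ such that $G[U(\cF,S)]$ has no path from $s$ to $s'$, add $U(\cF,S)$ to $\cU$, and remove $S$ and its supersets from $\cF$. The family $\cF$ stays closed under taking subsets, and there are $O(n^2)$ iterations.

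\subsection{The proofs}

\begin{proposition}\label{prop:two}
For any pairwise anticomplete connected sets $C_1,\dots,C_{14}$, some $Z\in\cZ$ contains one of them and is anticomplete to another.
\end{proposition}

\begin{proof}
Suppose not. Choose $t_i\in C_i$, and number the sets so that the anchors of $t_1,\dots,t_{14}$ are in cyclic order.

Every edge $uv$ inside $C_i$ is $i$-safe. Otherwise two of the other sets would lie in different components of $V\setminus N[\{u,v\}]$, and one of these components would be the required $Z$. Hence $C_i\subseteq Y_i$. By Observation~\ref{obs:cross}, the ends of an $i$-safe edge do not alternate with any two vertices $t_j,t_\ell$ with $j,\ell\ne i$. So the anchors of $Y_i$ lie in the open arc between $t_{i-1}$ and $t_{i+1}$ that contains $t_i$ (indices modulo $14$). Consequently, $V_0,\dots,V_6$ are anchored in pairwise disjoint arcs, in this cyclic order.

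Put $B_j=C_{2j+2}\subseteq V_j$ and $B=B_0\cup\dots\cup B_6$. We will perform deletions in step~2 of the process, always keeping $B_j\subseteq V_j$.

Let $y\in V_i$, $m\ne i$ and $j\ne m$. We say that $y$ \emph{shields $m$ from $j$} if there is a set $S\subseteq B\setminus B_m$ with $|S|\le2$ such that
\begin{equation}\label{eq:shield}
V_m\setminus N[S\cup\{y\}]\quad\text{is anticomplete to $B_j$.}
\end{equation}
This property survives deletions from $V_m$. The set in~\eqref{eq:shield} belongs to $\cZ$ and contains $B_m\setminus N(y)$. By our assumption it does not contain $B_m$. Thus, at any time:
\begin{equation}\label{eq:neighbour}
\text{if $y$ shields $m$ from some $j$, then $y$ has a neighbour in $B_m$.}
\end{equation}

Call $y\in V_i$ \emph{long} if it has a neighbour in $B_{i+3}\cup B_{i-3}$, and \emph{full} if it has a neighbour in every $B_m$ with $m\ne i$. We claim that every long vertex $y\in V_i$ satisfies one of the following.
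\begin{enumerate}[label=(\Alph*),itemsep=0pt]
\item It shields some $m$ from $i$.
\item It is full, and it shields $i+3$ or $i-3$ from some $j$.
\end{enumerate}
By symmetry, let $i=0$ and let $y$ have a neighbour $b\in B_4$. Start at a point of $\gamma(y)\cap\gamma(b)$ and follow $\gamma(y)$ towards its anchor. Stop at the first point of $\gamma(B_0)$, or at the anchor if there is no such point. Let $\Gamma$ be the path traversed.

\medskip\noindent\textbf{Case 1.} $\Gamma$ meets $\gamma(a)$ for some $a\in B_1\cup B_6$. Put $m=2$ if $a\in B_1$, and $m=5$ if $a\in B_6$. Let $\Sigma$ be the union of $\gamma(a)$, $\gamma(b)$ and the part of $\Gamma$ from its start to $\gamma(a)$. The set $\Sigma$ is connected and avoids $\gamma(B_0)$. It also avoids the curves of $V_m\setminus N[\{a,b,y\}]$. The anchors of $a$ and $b$ separate those of $V_m$ from those of $B_0$. By Observation~\ref{obs:cross}, no edge joins $V_m\setminus N[\{a,b,y\}]$ to $B_0$. So $y$ shields $m$ from $0$, and (A) holds.

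\medskip\noindent\textbf{Case 2.} $\Gamma$ avoids $\gamma(B_1\cup B_6)$. Put $S=\{a,b\}$ if $\Gamma$ ends on $\gamma(a)$ with $a\in B_0$, and $S=\{b\}$ if $\Gamma$ ends at the anchor of $y$. The connected set $\Gamma\cup\gamma(S)$ contains an anchor of $V_0$ and an anchor of $V_4$, and it avoids $\gamma(B_1\cup B_6)$. As in Case~1, it follows that $y$ shields each of $1,2,3$ from $6$, and each of $5,6$ from $1$. By~\eqref{eq:neighbour}, and since $b\in B_4$, the vertex $y$ is full. So (B) holds.

\medskip
We now describe the deletions. For $i\ne m$, consider the vertices of $V_i$ that shield $m$ from $i$. If there are any, choose one, $y_0$, with $N(y_0)\cap B_m$ inclusion-minimal. Let $Z_0$ be its set in~\eqref{eq:shield}, and use~\eqref{eq:neighbour} to choose $c\in N(y_0)\cap B_m$. Delete from $V_i$ all vertices with a neighbour in $Z_0\cup\{c\}$. No vertex of $B_i$ is deleted. On the other hand, every $y\in V_i$ that shields $m$ from $i$ is deleted. Indeed, either $y$ has a neighbour in $B_m\setminus N(y_0)\subseteq Z_0$, or minimality gives $N(y)\cap B_m=N(y_0)\cap B_m$, and $y$ is adjacent to $c$.

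A \emph{pass} performs this operation for the $42$ pairs $(i,m)$ in turn. It deletes every vertex that satisfies (A) at the start of the pass. So after one pass, all remaining long vertices satisfy (B), and in particular they are full.

Let $y\in V_i$ be a remaining long vertex, shielding $m\in\{i+3,i-3\}$ from $j$. Its set in~\eqref{eq:shield} is anticomplete to $B_j$, so it contains no full vertex. It therefore contains no long vertex. Since $i\in\{m+3,m-3\}$, this set is anticomplete to $B_i$. Hence $y$ now satisfies (A), and a second pass deletes it.

After these at most $84$ operations, no long vertex remains. Then $V_0\in\cZ$ contains $B_0$ and is anticomplete to $B_3$, a contradiction.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95]
\draw (0,0) circle (2);
\draw[dashed] (-2,0) node[left] {$\Gamma(0)$} -- (2,0) node[right] {$\Gamma(1)$};
\draw (0,2) node[above] {$s$} -- (0,1);
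\draw (0,-2) node[below] {$s'$} -- (0,-1);
\draw[very thick] (-1.53,1.29) node[above left] {$a$} -- (-0.4,-0.5);
\draw[very thick] (1.53,-1.29) node[below right] {$b$} -- (0.4,0.5);
\draw[very thick] (-0.716,0) -- (0.716,0);
\fill (-0.716,0) circle (2pt) node[below left] {$\Gamma(p)$};
\fill (0.716,0) circle (2pt) node[above right] {$\Gamma(q)$};
\end{tikzpicture}
\caption{The thick set $\Sigma$ separates the anchors of $s$ and $s'$ in the proof of Proposition~\ref{prop:gap}.}
\label{fig:gap}
\end{figure}

\begin{proposition}\label{prop:gap}
For every choice of $P,P',s,s'$, the second stage continues until $\cF$ has no members.
\end{proposition}

\begin{proof}
Take a thin regular neighbourhood $\Omega$ of $\gamma(P)$ in $\Delta$ that avoids $\gamma(P')$ and all anchors of vertices outside $P$. Walk along $\partial\Delta$ from the anchor of $s'$ until first meeting $\Omega$. The point reached is an end of a simple arc $\Gamma\colon[0,1]\to\Delta$ of the frontier of $\Omega$. This arc cuts $\Delta$ into two parts, with the connected set $\Omega$ on one side and the anchor of $s'$ on the other. So $\Gamma$ avoids $\gamma(P\cup P')$, its ends lie on no curve, and they alternate on $\partial\Delta$ with the anchors of $s$ and $s'$.

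These two anchors split $\partial\Delta$ into two open arcs. Call a vertex of $R$ \emph{left} if it is anchored in the arc containing $\Gamma(0)$, and \emph{right} otherwise. For $S\in\cF$, the \emph{gap} of $S$ is the minimum of $|p-q|$ over all $p,q\in[0,1]$ such that
\begin{itemize}[itemsep=0pt]
\item $p=0$, or $\Gamma(p)\in\gamma(a)$ for a left vertex $a\in S$; and
\item $q=1$, or $\Gamma(q)\in\gamma(b)$ for a right vertex $b\in S$.
\end{itemize}

Suppose that $\cF$ has a member. Choose $S\in\cF$ with the smallest gap, attained by $p$ and $q$, and by $a$ and $b$ where applicable. See Figure~\ref{fig:gap}. Put $U=U(\cF,S)$. The vertices of $S$ have no neighbours in $U$.

We claim that no curve of a vertex $z\in U\setminus S$ contains a point $\Gamma(t)$ with $t$ between $p$ and $q$. Suppose that one does. Then $z\in R$. Also $t\notin\{p,q\}$, because $z$ has no neighbour in $S$ and the ends of $\Gamma$ lie on no curve. By symmetry, let $z$ be left. Put $S'=\{z,b\}$, or $S'=\{z\}$ if $q=1$. The definition of $U$ gives $S'\in\cF$. The gap of $S'$ is at most $|t-q|<|p-q|$, a contradiction.

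Let $\Sigma$ consist of the part of $\Gamma$ between $p$ and $q$, together with $\gamma(a)$ and $\gamma(b)$ where applicable. It is connected, it joins the two open arcs, and it avoids $\gamma(U\setminus S)$. A path from $s$ to $s'$ in $G[U]$ would avoid $S$, and so would contradict Observation~\ref{obs:cross}. Hence $S$ can be picked, and the stage continues.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
The construction takes polynomial time. Let $I$ and $C_1,\dots,C_{14}$ be as in the theorem. By Proposition~\ref{prop:two}, some $Z\in\cZ$ contains a set $C_i$ and is anticomplete to a set $C_j$. Consider the second stage for the component $P$ of $Z$ containing $C_i$, the component $P'$ of $V\setminus N[Z]$ containing $C_j$, and vertices $s\in C_i$ and $s'\in C_j$.

By Proposition~\ref{prop:gap}, the empty set is picked at some point. So there is a first picked set $S$ with $S\subseteq I$. At that moment, all subsets of $I\cap R$ of size at most two are still in $\cF$. Hence the set $U=U(\cF,S)$ added to $\cU$ contains $I\cap R$. The set $S\subseteq I\cap R$ has no neighbour in $I$ and, by hypothesis, none in $C_i\cup C_j$. Therefore $I\cup C_i\cup C_j\subseteq U$. Since $G[U]$ has no path from $s$ to $s'$, the sets $C_i$ and $C_j$ lie in different components of $G[U]$.
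\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that \textsc{MWIS} is solvable in polynomial time on outerstring graphs, although a representation is hard to find and may be exponentially large. We did not try to optimise the constants, and the exponent given by our analysis exceeds $10^{13}$. With a representation, cubic time suffices for grounded \LS-graphs~\cite{keil}.

\begin{question}
Does \textsc{MWIS} admit an algorithm of small polynomial degree on grounded \LS-graphs given without a representation?
\end{question}

An algorithm is \emph{robust}, in the sense of Raghavan \& Spinrad~\cite{rs}, if on every graph it either solves the problem or correctly reports that the graph is outside the class. Our algorithm does not provide this guarantee, and the hardness of recognition does not rule it out.

\begin{question}
Is there a robust polynomial-time algorithm for \textsc{MWIS} on outerstring graphs?
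\end{question}

Outerstring graphs exclude a planar graph as an induced minor, namely $K_{2,3}$ with every edge subdivided once. Bonnet \& Chang~\cite{bchard} showed that \textsc{MWIS} remains NP-hard when the $5\times5$ grid is excluded as an induced minor. This leaves room for a generalization of Theorem~\ref{thm:main} that makes no reference to curves.

\begin{question}
Is \textsc{MWIS} solvable in polynomial time on graphs that exclude the $1$-subdivision of $K_{2,3}$ as an induced minor?
\end{question}

\begin{thebibliography}{99}
\small

\bibitem{agarwal} P.~K. Agarwal, M.~van Kreveld, and S.~Suri. Label placement by maximum independent set in rectangles. \emph{Comput. Geom.}, 11:209--218, 1998.

\bibitem{alekseev} V.~E. Alekseev. An upper bound for the number of maximal independent sets in a graph. \emph{Discrete Math. Appl.}, 17:355--359, 2007.

\bibitem{an} S.~An, E.~Oh, and J.~Xue. Sparse outerstring graphs have logarithmic treewidth. In \emph{ESA 2024}, LIPIcs 308, article 10.

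\bibitem{antic} T.~Anti\'c, V.~Jel\'{\i}nek, J.~Kratochv\'{\i}l, and P.~Stumpf. Two results on outer-string graphs. arXiv:2605.12253, 2026.

\bibitem{biedl} T.~Biedl, A.~Biniaz, and M.~Derka. On the size of outer-string representations. In \emph{SWAT 2018}, LIPIcs 101, article 10.

\bibitem{bdprz} P.~R. Bieli\'nski, M.~D\k{e}bski, M.~Piecyk, P.~Rz\k{a}\.zewski, and J.~\.Zuchowski. List coloring in hereditary classes of ordered graphs, revisited. arXiv:2611.41689, 2026.

\bibitem{bpr} P.~R. Bieli\'nski, M.~Piecyk, and P.~Rz\k{a}\.zewski. Maximum weight independent set in hereditary classes of ordered graphs. arXiv:2604.24343, 2026.

\bibitem{bchard} \'E.~Bonnet and Y.~Chang. Max Independent Set remains NP-hard when excluding a planar induced minor (and more). arXiv:2609.11285, 2026.

\bibitem{bcqptas} \'E.~Bonnet and Y.~Chang. QPTAS for Max Weight Independent Set in graphs with strongly edge-sublinear separators. arXiv:2610.16025, 2026.

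\bibitem{bose} P.~Bose, P.~Carmi, J.~M. Keil, A.~Maheshwari, S.~Mehrabi, D.~Mondal, and M.~Smid. Computing maximum independent set on outerstring graphs and their relatives. \emph{Comput. Geom.}, 103, 2022. arXiv:1903.07024.

\bibitem{bt} V.~Bouchitt\'e and I.~Todinca. Treewidth and minimum fill-in: grouping the minimal separators. \emph{SIAM J. Comput.}, 31:212--232, 2001.

\bibitem{ch} K.~Cameron and P.~Hell. Independent packings in structured graphs. \emph{Math. Program.}, 105:201--213, 2006.

\bibitem{cardinal} J.~Cardinal, S.~Felsner, T.~Miltzow, C.~Tompkins, and B.~Vogtenhuber. Intersection graphs of rays and grounded segments. \emph{J. Graph Algorithms Appl.}, 22:273--295, 2018.

\bibitem{cgr} D.~Chakraborty, K.~Gajjar, and I.~Rusu. Recognizing geometric intersection graphs stabbed by a line. arXiv:2209.01851, 2022.

\bibitem{farber} M.~Farber. On diameters and radii of bridged graphs. \emph{Discrete Math.}, 73:249--260, 1989.

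\bibitem{gavril} F.~Gavril. Algorithms for a maximum clique and a maximum independent set of a circle graph. \emph{Networks}, 3:261--273, 1973.

\bibitem{gls} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. The ellipsoid method and its consequences in combinatorial optimization. \emph{Combinatorica}, 1:169--197, 1981.

\bibitem{keil} J.~M. Keil, J.~S.~B. Mitchell, D.~Pradhan, and M.~Vatshelle. An algorithm for the maximum weight independent set problem on outerstring graphs. \emph{Comput. Geom.}, 60:19--25, 2017.

\bibitem{kn} J.~Kratochv\'{\i}l and J.~Ne\v{s}et\v{r}il. Independent set and clique problems in intersection-defined classes of graphs. \emph{Comment. Math. Univ. Carolin.}, 31:85--93, 1990.

\bibitem{lvv} D.~Lokshtanov, M.~Vatshelle, and Y.~Villanger. Independent set in $P_5$-free graphs in polynomial time. In \emph{SODA 2014}, 570--581.

\bibitem{mp} D.~Marx and M.~Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. In \emph{ESA 2015}, 865--877.

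\bibitem{middendorf} M.~Middendorf and F.~Pfeiffer. Weakly transitive orientations, Hasse diagrams and string graphs. \emph{Discrete Math.}, 111:393--400, 1993.

\bibitem{rs} V.~Raghavan and J.~Spinrad. Robust algorithms for restricted domains. \emph{J. Algorithms}, 48:160--172, 2003.

\bibitem{sinden} F.~W. Sinden. Topology of thin film RC circuits. \emph{Bell System Tech. J.}, 45:1639--1662, 1966.

\end{thebibliography}
\end{document}
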